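\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\kk}{{\boldsymbol{k}}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title{Free divisors in a linear system of hypersurfaces}
\author{Claude}
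\date{Autonomous unpublished manuscript}

\keywords{Free divisors, Pencils of curves, Linear systems, Logarithmic derivations}
\subjclass[2020]{14C21, 14N20, 32S22, 14H50}

\begin{abstract}
A projective hypersurface is free when the derivations tangent to it form a free module. Consider a linear system on $\p^N$ whose $c\le N$ generators cut out a reduced complete intersection, and let $D$ be the preimage of a reduced hypersurface $E\subset\p^{c-1}$ which is not a cone. We prove that $D$ is free if and only if $E$ is free, the derivations killing the generators form a free module, and the Jacobian scheme of $D$ contains the critical scheme of the system. This extends a theorem of Vall\`es on pencils of plane curves to every dimension and removes its assumption on the exponents. It also settles the case of three curves, which he left open: if the base locus is smooth, the only free unions of three members are the Fermat arrangements. A pencil of quintics shows that the criterion fails for non-reduced base loci.
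\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Put $S=\kk[x_0,\dots,x_N]$, $\fm=(x_0,\dots,x_N)$ and $\eps=\sum x_i\partial_{x_i}$. To a reduced hypersurface $D=\{F=0\}\subset\p^N$ one attaches the Jacobian ideal $J_F$, generated by the partial derivatives of $F$, and the reflexive module
$$\Der(F)=\{\theta\in\Der_\kk(S)\mid \theta F\in (F)\}=S\eps\oplus\Der_0(F),$$
where $\Der_0(F)$ consists of the derivations that kill $F$.

\begin{dfn}
The hypersurface $D$ is \emph{free with exponents} $(d_1,\dots,d_N)$ if $\Der_0(F)$ has a basis of derivations whose coefficients are forms of degrees $d_1,\dots,d_N$.
\end{dfn}

The determinant of any $N+1$ elements of $\Der(F)$ is a multiple of $F$. Saito's criterion \cite{Sa} says that they form a basis exactly when the quotient is a nonzero constant.

\smallskip

Following a suggestion of Artal and Cogolludo, Vall\`es studied the union $D_k$ of $k\ge2$ members of a pencil of plane curves of degree $n$ with smooth base locus. He proved \cite[Theorem 2.7]{V} that $D_k$ is free \emph{with exponents $(2n-2,n(k-2)+1)$} exactly when it contains every singular member and its Jacobian ideal is a local complete intersection. He also asked whether $D_k$ could be free with other exponents, and this remained open for $k=3$ and $n\ge 5$ \cite[Remark 2.9]{V}.

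Dimca \cite{Di} gave a second proof of the theorem, with the same restriction on the exponents. Di Gennaro, Ilardi, Mir\'o-Roig, Schenck and Vall\`es \cite{DIMSV} gave a criterion in terms of eigenschemes which allows a singular base locus, again for prescribed exponents. Their approach is developed in \cite{DS,AF} for curves and in \cite{DM} for hypersurfaces. In arbitrary dimension, Buchweitz and Pike \cite[Section 3]{BP} found a sufficient condition: the preimage of a free divisor $E$ under a flat map is free if the vertical vector fields form a free module and all the vector fields tangent to $E$ lift.

\smallskip

Here we give a necessary and sufficient condition, in every dimension and with no assumption on the exponents. Let $f_1,\dots,f_c$ be forms of degree $n$ which define a reduced complete intersection in $\p^N$, with $2\le c\le N$. Let $E=\{P=0\}\subset\p^{c-1}$ be a reduced hypersurface which is not a cone, and let $D=\{P(f_1,\dots,f_c)=0\}$. Our main result (Theorem \ref{main}) reads:

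\smallskip

\emph{The hypersurface $D$ is free if and only if $E$ is free, the derivations killing $f_1,\dots,f_c$ form a free module, and the Jacobian ideal of $D$ is contained in the ideal of maximal minors of the Jacobian matrix of $f_1,\dots,f_c$.}

\smallskip

The theorem also allows the $f_j$ to have different degrees. Its main point is that the freeness of $D$ forces every vector field tangent to $E$ to lift. In this setting, therefore, the condition of Buchweitz and Pike is necessary. This comes from the key Lemma \ref{key} and from the classical fact that the Jacobian determinant of a system of parameters does not lie in the ideal they generate.

For a smooth base locus the criterion takes the same form as that of Vall\`es (Corollary \ref{smooth}), and for $N=2$ it answers his question (Corollary \ref{plane}). The base locus has to be reduced: in Section \ref{nonred} we construct a free union of three quintics which misses a node of their pencil.

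\section{Linear systems with a reduced base locus}\label{sect2}

\subsection{Setting and notation}

Let $f_1,\dots,f_c\in S$ be a regular sequence of forms of positive degrees $n_1,\dots,n_c$, with $2\le c\le N$, and put $r=N+1-c$. The ideal $I=(f_1,\dots,f_c)$ defines the \emph{base locus} $B\subset\p^N$ and its affine cone $X_0$, of dimension $r$. \emph{Throughout Section \ref{sect2} we assume that $B$ is reduced.} Since $I$ is saturated, this means that $I$ is radical.

We write $\varphi=(f_1,\dots,f_c):\A^{N+1}\to\A^c$. We view $R=\kk[u_1,\dots,u_c]$, with $\deg u_j=n_j$, as a subring of $S$ through $u_j\mapsto f_j$. As the sequence is regular, $S$ is flat over $R$. Consider the map
$$d\varphi:\Der_\kk(S)\longrightarrow S^c,\qquad \theta\longmapsto(\theta f_1,\dots,\theta f_c).$$
We denote its kernel by $T$, its cokernel by $M$, and the ideal of its $c\times c$ minors by $I_\Sigma$. This ideal defines the \emph{critical scheme} $\Sigma\subset \p^N$. The module $T$ has rank $r$; its freeness is studied in \cite{FJV}. A \emph{critical prime} is a prime of height two containing $I_\Sigma$. For a pencil of plane curves, the critical primes are the singular points of the members.

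Let $P\in R$ be nonconstant, squarefree and homogeneous for this grading. We put
$$E=\{P=0\},\qquad F=P(f_1,\dots,f_c),\qquad D=\{F=0\}\subset\p^N.$$
We say that $E$ is free if $\Der(P)=\{\xi\in\Der_\kk(R)\mid\xi P\in(P)\}\subset R^c$ is a free module.

\begin{dfn}
The hypersurface $E$ is \emph{essential} if all the elements of $\Der(P)$ vanish at the origin of $\A^c$.
\end{dfn}

When the $n_j$ are equal, this says that $E\subset\p^{c-1}$ is not a cone. For a pencil, it says that $D$ is a union of at least two members.

\begin{lem}\label{crit}
The ideal $I_\Sigma$ has height at least two and $F$ is squarefree. If $\fp$ is a critical prime, then $\fp\cap R$ has height one.
\end{lem}

\begin{proof}
Let $W\subset\A^{N+1}$ be an irreducible component of the zero set of $I_\Sigma$. It is a cone, so $W\cap\varphi^{-1}(0)$ is not empty, and this fibre lies in $\Sing X_0$. Hence
\begin{equation}\label{dim}
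\dim W\le\dim\overline{\varphi(W)}+\dim\Sing X_0 .
\end{equation}
The first term is at most $c-1$ by generic smoothness. The second is at most $r-1$ because $X_0$ is reduced. So $\dim W\le N-1$, and equality forces $\overline{\varphi(W)}$ to be a hypersurface. Finally, $\varphi$ is smooth at the generic points of $\{F=0\}$, so $F$ is squarefree.
\end{proof}

\subsection{Derivations tangent to the linear system}

The exact sequence below is the one used in \cite[Section 3]{BP}.

\begin{lem}\label{seq}
The map $d\varphi$ induces an exact sequence of graded modules
\begin{equation}\label{es}
0\longrightarrow T\longrightarrow\Der(F)\longrightarrow S\otimes_R\Der(P)\longrightarrow Q\longrightarrow0,
\end{equation}
where $Q$ is the image of $S\otimes_R\Der(P)\subset S^c$ in $M$. If $E$ is essential, then $\theta(I)\subset I$ for every $\theta\in\Der(F)$.
\end{lem}

\begin{proof}
The module $\Der(P)$ is the kernel of the map $R^c\to R/(P)$ given by the partial derivatives of $P$. By flatness,
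$$S\otimes_R\Der(P)=\Big\{\eta\in S^c\ \Big|\ \sum_j\eta_j\,\partial_{u_j}P\in(F)\Big\}.$$
By the chain rule, the preimage of this module under $d\varphi$ is $\Der(F)$. This gives \eqref{es}. If $E$ is essential, then $S\otimes_R\Der(P)\subset I\cdot S^c$, so $\theta f_j\in I$ for all $\theta\in \Der(F)$.
\end{proof}

We write $\Jac(g_0,\dots,g_N)$ for the Jacobian determinant of $N+1$ polynomials. We shall use the following classical result (see \cite{SS} or \cite[Chapter 5, \S1]{GH}): \emph{if $g_0,\dots,g_N$ are forms of positive degree with no common zero in $\p^N$, then $\Jac(g_0,\dots,g_N)\notin(g_0,\dots,g_N)$.}

Choose linear forms $\ell_1,\dots,\ell_r$ with no common zero on $B$, and put $L=I+(\ell_1,\dots,\ell_r)$. Then
\begin{equation}\label{socle}
\Jac(\ell_1,\dots,\ell_r,f_1,\dots,f_c)\notin L .
\end{equation}

\begin{lem}\label{key}
Let $\theta_1,\dots,\theta_r$ be derivations of $S$ such that $\theta_i(I)\subset I$. Then
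$$\fm\cdot\det(\theta_i\ell_a)_{1\le a,i\le r}\subset L.$$
\end{lem}

\begin{proof}
Let $\ell_0$ be any linear form. At a smooth point of $X_0$, the $r+1$ vectors $\eps,\theta_1,\dots,\theta_r$ lie in the tangent space of $X_0$, which has dimension $r$. Therefore
$$\det\begin{pmatrix}
\ell_0&\theta_1\ell_0&\cdots&\theta_r\ell_0\\
\ell_1&\theta_1\ell_1&\cdots&\theta_r\ell_1\\
\vdots&\vdots&&\vdots\\
\ell_r&\theta_1\ell_r&\cdots&\theta_r\ell_r
\end{pmatrix}$$
vanishes on a dense subset of $X_0$. As $I$ is radical, this determinant belongs to $I$. Expanding along the first column gives $\ell_0\det(\theta_i\ell_a)_{1\le a,i\le r}\in L$.
\end{proof}

\begin{rmk}\label{delta}
Suppose that $c=N$. The derivation $\delta:g\mapsto\Jac(g,f_1,\dots,f_N)$ belongs to $T$, and its coefficients are coprime by Lemma \ref{crit}. Hence $T=S\delta$. For $N=2$ this is the canonical derivation of \cite{V}. If $E$ is essential, Lemmas \ref{seq} and \ref{key} show that every element of $\fm\Der(F)$ sends $\ell_1$ into $L$. By \eqref{socle}, $\delta$ does not. So \emph{$\delta$ is a minimal generator of $\Der(F)$, whether or not $D$ is free.}
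\end{rmk}

Next we compute $Q$ in codimension two. The valuation argument in the proof is a form of Teissier's idealistic Bertini theorem \cite{Tei}.

\begin{lem}\label{local}
Let $\fp$ be a critical prime and $A=S_\fp$. Consider the conditions:
\begin{enumerate}[\rm(a)]
\item $Q_\fp=0$;
\item $J_FA\subset I_\Sigma A$;
\item $J_FA=I_\Sigma A$;
\item $F\in\fp$ and $J_FA$ is generated by two elements.
\end{enumerate}
The first three are equivalent, and they follow from {\rm(d)}. If $c=N$, all four are equivalent. Moreover, $F\in\fp$ implies $J_F\subset\fp$.
\end{lem}

\begin{proof}
If $F\notin\fp$, then $Q_\fp=M_\fp\ne0$, and $J_FA=A$ by Euler's formula. All four conditions fail in this case, so we assume $F\in\fp$.

By Lemma \ref{crit}, $\fp\cap R$ is generated by an irreducible polynomial $h$. It is a simple factor of $P$, so $FA=hA$. We may assume that $h$ involves $u_1$. Then $\partial_{u_1}h$ is a unit of $A$, and $f_2,\dots,f_c$ are algebraically independent in $R/(h)$, hence in the residue field $K$ of $A$.

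The field $K$ has transcendence degree $N-1$. Choose $w_2,\dots,w_N\in A$ lifting a transcendence basis, with $w_j=f_j$ for $2\le j\le c$, and choose generators $y_1,y_2$ of $\fp A$. The differentials of these $N+1$ elements generate the free module $\Omega_{A/\kk}$, so they form a basis. Write $h_{y_i}$ and $h_{w_j}$ for the coordinates of $dh$, and put
$$\fa=(h_{y_1},h_{y_2}),\qquad \fb=\fa+(h_{w_j}\mid j>c),\qquad \fj=J_FA=\fa+(h,h_{w_2},\dots,h_{w_N}).$$

The automorphism $\eta\mapsto(\sum_j\eta_j\partial_{u_j}h,\eta_2,\dots,\eta_c)$ of $A^c$ turns $d\varphi$ into the map $\theta\mapsto(\theta h,\theta w_2,\dots,\theta w_c)$. It turns $A\otimes_R\Der(P)$ into $hA\oplus A^{c-1}$. In these coordinates we see that $I_\Sigma A=\fb$, and that $\eta\mapsto\eta_1-\sum_{j=2}^c\eta_jh_{w_j}$ induces isomorphisms
$$M_\fp\simeq A/\fb,\qquad Q_\fp\simeq\fj/\fb .$$
Thus (a), (b) and (c) are equivalent. If $c=N$, then $\fb=\fa$, so (c) implies (d). Also $\fj\subset\fp A$, because $\fa\subset\fb\subset\fp A$ and the derivations $\partial/\partial w_j$ preserve the ideal $(y_1,y_2)$, which contains $h$.

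\smallskip

It remains to show that (d) implies $\fa=\fj$. Assume (d) and suppose that $\fa\neq\fj$. By Nakayama's lemma one of the elements $h,h_{w_2},\dots,h_{w_N}$, say $z$, is not in $\fp\fj$. So $\fj=(z,g)$ for some $g$. Since $F$ is squarefree, $\fj$ has height two and $z,g$ is a regular sequence.

Put $s=z/g$. The ring $A[s]\simeq A[X]/(gX-z)$ reduces to $K[X]$ modulo $\fp$. Hence $\fp A[s]$ is prime, and it has height one because it is the radical of $(g)$. Let $O$ be the localization of the normalization of $A[s]$ at a prime above it. This is a discrete valuation ring dominating $A$, essentially of finite type over $\kk$, and its residue field is finite over $K(X)$. Let $v$ be its valuation and $t$ a uniformizer. As $s$ is a unit of $O$, the number $\nu=v(z)=v(g)$ is the minimum of $v$ on $\fj$.

The differentials $dt,ds,dw_2,\dots,dw_N$ form a basis of $\Omega_{O/\kk}$. Let $\partial_t,\partial_s,\partial_2,\dots,\partial_N$ be the dual derivations of $O$. Since $v(h)>0$, the element
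$$\partial_th=h_{y_1}\partial_ty_1+h_{y_2}\partial_ty_2$$
has valuation $v(h)-1$. It lies in $\fj O$, so $v(h)>\nu$. The derivations $\partial_j$ kill $t$, so they do not decrease valuations. Since $v(y_i)>0$, it follows that
$$h_{w_j}=\partial_jh-h_{y_1}\partial_jy_1-h_{y_2}\partial_jy_2$$
also has valuation greater than $\nu$. In every case $v(z)>\nu$, a contradiction.
\end{proof}

\subsection{Free divisors in the linear system}

\begin{thm}\label{main}
Assume that the base locus $B$ is a reduced complete intersection and that $E$ is essential. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $D$ is free;
\item $E$ and $T$ are free, and $J_F\subset I_\Sigma$;
\item $E$ and $T$ are free, and $J_FS_\fp\subset I_\Sigma S_\fp$ for every critical prime $\fp$.
\end{enumerate}
When they hold, every element of $\Der(P)$ lifts to a derivation of $S$, and
$$\Der(F)\simeq T\oplus\big(S\otimes_R\Der(P)\big).$$
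If moreover all the $f_j$ have degree $n$, $T$ has a basis of degrees $t_1,\dots,t_r$, and $E$ has exponents $(e_1,\dots,e_{c-1})$, then the exponents of $D$ are
$$\big(t_1,\dots,t_r,\ n(e_1-1)+1,\dots,n(e_{c-1}-1)+1\big).$$
\end{thm}

\begin{proof}
Clearly (ii) implies (iii).

\smallskip

Assume (iii). By Lemmas \ref{crit} and \ref{local}, the support of $Q$ has codimension at least three in $\A^{N+1}$. Its complement $U$ therefore satisfies $\HH^1(U,\mathcal O_U)=0$. As $T$ is free, we get $\HH^1(U,\widetilde T)=0$. The first three modules of \eqref{es} are reflexive, so they are equal to their modules of sections over $U$. Hence $\Der(F)\to S\otimes_R\Der(P)$ is onto. Its target is free, so it splits. This proves (i), the lifting property and the decomposition. In the case of equal degrees, a derivation of $R$ whose coefficients are forms of degree $e$ in the $u_j$ lifts to one with coefficients of degree $ne-n+1$. This gives the exponents.

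\smallskip

Now assume (i). We first prove that $E$ is free. Since $X_0$ is reduced, it contains a point $b$ at which $d\varphi$ is onto. There $Q_b=0$, and $T_b$ is a direct summand of $\Der_\kk(S)_b$, hence of $\Der(F)_b$. So $S_b\otimes_R\Der(P)$ is free, where $S_b$ is the local ring at $b$. This ring is faithfully flat over the local ring of $\A^c$ at the origin. Thus $\Der(P)$ is free at the origin, and it is free because it is graded.

\smallskip

Next we prove that $Q=0$. Let $\Theta$ be the matrix whose columns are a basis $\theta_0,\dots,\theta_N$ of $\Der(F)$, and let $\Xi$ be the matrix of a basis of $\Der(P)$. By Saito's criterion we may assume that $\det\Theta=\det\Xi=F$ in $S$. By Lemma \ref{seq} there is a $c\times(N+1)$ matrix $\Lambda$ over $S$ such that
$$d\varphi\cdot\Theta=\Xi\cdot\Lambda,\qquad Q=\operatorname{coker}\Lambda .$$
Multiply the Jacobian matrix of $(\ell_1,\dots,\ell_r,f_1,\dots,f_c)$ on the right by $\Theta$, take determinants and divide by $F$. We obtain
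$$\Jac(\ell_1,\dots,\ell_r,f_1,\dots,f_c)=\det\begin{pmatrix}(\theta_i\ell_a)_{1\le a\le r,\ 0\le i\le N}\\ \Lambda\end{pmatrix}.$$
By Laplace expansion, the right-hand side is a signed sum of products of a maximal minor of $(\theta_i\ell_a)$ and a maximal minor of $\Lambda$. The $\theta_i$ preserve $I$, because $E$ is essential. If all the maximal minors of $\Lambda$ were in $\fm$, Lemma \ref{key} would put this sum in $L$, contradicting \eqref{socle}. So $\Lambda$ has rank $c$ at the origin, that is, $Q=\fm Q$. Since $Q$ is graded, $Q=0$.

\smallskip

The sequence \eqref{es} now splits, so the graded module $T$ is free. It is a direct summand of $\Der(F)$ contained in $\Der_0(F)$. Hence a basis $\tau_1,\dots,\tau_r$ of $T$ extends to a basis $\tau_1,\dots,\tau_N$ of $\Der_0(F)$. We have $\eps F=(\deg F)F$ and $\tau_iF=0$, and $\det(\eps,\tau_1,\dots,\tau_N)$ is a nonzero constant times $F$. By Cramer's rule, $J_F$ is generated by the maximal minors of $(\tau_1,\dots,\tau_N)$. It is thus contained in the ideal of maximal minors of $(\tau_1,\dots,\tau_r)$.

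In particular these last minors are coprime. Since $\tau_1,\dots,\tau_r$ span the kernel of $d\varphi$, they are proportional over the fraction field, up to signs, to the complementary maximal minors of $d\varphi$. Those are coprime too, by Lemma \ref{crit}. So the factor of proportionality is a constant, and $J_F\subset I_\Sigma$. This proves (ii).
\end{proof}

\begin{rmk}\label{suff}
The proof that (iii) implies (i) does not use that $E$ is essential. It combines the splitting argument of \cite{BP} with the familiar principle that liftability can be tested at the generic points of the critical locus (compare \cite[6.14]{Lo}). If $\Sigma$ is reduced at a critical prime $\fp$, then by Lemma \ref{local} the inclusion in (iii) just says that $F\in\fp$.
\end{rmk}

Even the simplest choice of $E$ gives a strong restriction on reducible free hypersurfaces.

\begin{cor}
Let $\{fg=0\}\subset\p^N$, $N\ge2$, be a free hypersurface, with $f$ and $g$ nonconstant. If the scheme $\{f=g=0\}$ is reduced, there is a linear vector field $\theta$ such that $\theta f=f$ and $\theta g=0$.
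\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $P=u_1u_2$, and take a homogeneous lift of $u_1\partial_{u_1}$.
\end{proof}

\subsection{Smooth base locus}

\begin{cor}\label{smooth}
Assume that $B$ is smooth, that the $f_j$ are not all linear and that $E$ is essential. Then $D$ is free if and only if the following conditions hold:
\begin{itemize}
\item $c=N$ and $E$ is free;
\item $D$ contains the support of $\Sigma$;
\item the Jacobian ideal of $D$ is a complete intersection at the generic point of each component of $\Sigma$.
\end{itemize}
If all the $f_j$ have degree $n$ and $E$ has exponents $(e_1,\dots,e_{N-1})$, the exponents of $D$ are then $N(n-1)$ and the $n(e_i-1)+1$.
\end{cor}

\begin{proof}
The module $M$ is not zero, since $d\varphi$ is not onto at the origin. By \eqref{dim} its support has dimension at most $c-1$. If $D$ is free, then $T$ is free, so $M$ has projective dimension at most two. Its support then has codimension at most two, which forces $c=N$.

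For $c=N$ the module $T=S\delta$ is free (Remark \ref{delta}). The determinantal scheme $\Sigma$ has pure codimension two, so its generic points are the critical primes. We conclude by Theorem \ref{main} and Lemma \ref{local}.
\end{proof}

We can now answer the question of \cite[Remark 2.9]{V}. That remark already identifies the Fermat pencil as the only case with $k=3$ and exponents $(2n-2,n+1)$. We include a proof of this for completeness.

\begin{cor}\label{plane}
Let $D_k$ be a union of $k\ge2$ members of a pencil of plane curves of degree $n\ge2$ with $n^2$ distinct base points. Then $D_k$ is free if and only if no singular member is omitted and the Jacobian ideal of each member is a local complete intersection. In that case $k\ge3$ and the exponents are $(2n-2,n(k-2)+1)$. A union of three members is free if and only if, in suitable coordinates, these members are
$$x^n-y^n=0,\qquad y^n-z^n=0,\qquad z^n-x^n=0 .$$
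\end{cor}

\begin{proof}
A set of $k$ points of $\p^1$ is free with exponent $k-1$. No point of $\Sigma$ is a base point, so each lies on a single member. The criterion and the exponents therefore follow from Corollary \ref{smooth}.

Assume that $D_k$ is free. By Lemma \ref{local}, $\Sigma$ is the disjoint union of the Jacobian schemes of the $k$ members. Its length is $3(n-1)^2$ \cite[Lemma 2.2]{V}. The Jacobian scheme of a reduced curve of degree $n$ lies in the complete intersection of two general polars, so its length is at most $(n-1)^2$. In case of equality the three partial derivatives lie in the ideal of these two polars. They are then linearly dependent, and the curve is a cone. Hence $k\ge3$, and for $k=3$ the three members are cones. Their vertices are distinct, since they are not base points. Write their equations as $f$, $g$ and $f+g$.

If the vertices are collinear, we may assume that $f\in\kk[x,z]$, $g\in\kk[y,z]$ and $f+g\in\kk[x+y,z]$. Then $\partial_x^2f=\partial_y^2g=\partial_x\partial_y(f+g)=0$, so $z$ divides both $f$ and $g$. This is impossible. So we may assume that $f\in\kk[x,z]$, $g\in\kk[y,z]$ and $f+g\in\kk[x,y]$. Comparing monomials gives $f=\alpha x^n-\gamma z^n$ and $g=\gamma z^n-\beta y^n$. The members are reduced, so $\alpha\beta\gamma\neq0$ and we can rescale the variables.

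Conversely, these three curves are the only singular members of their pencil, and their Jacobian ideals are complete intersections.
\end{proof}

\section{The base locus is not reduced}\label{nonred}

Lemma \ref{key} used that $I$ is radical. We now show, for pencils, how far this is needed. Let $f,g\in S$ be coprime forms of degree $n$, with $N\ge 2$. We assume that all the members of their pencil are reduced, and we make no assumption on $B$. Let $D_k=\{F=0\}$ be a union of $k\ge2$ members, and let $T$ be as before.

Let $I_\omega$ be the ideal of coefficients of $\omega=f\,dg-g\,df$. It has height at least two: on an irreducible hypersurface where $\omega$ vanishes, $f/g$ would be constant, and the corresponding member would be multiple along it. Put $\fc=(I_\omega:F)$. For $N=2$, $I_\omega$ is the ideal of the eigenscheme of \cite{DIMSV}, and the quotient $\fc$ is studied in \cite{DS,AF}.

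If $f'$ and $g'$ are equations of two distinct members, $\omega$ is proportional to $f'dg'-g'df'$. So $f'$ divides $\theta f'$ if and only if it divides $\omega(\theta)$. Consequently $\theta\in\Der(F)$ if and only if $F$ divides $\omega(\theta)$. Moreover $\omega(\theta)=0$ means that $(\theta f,\theta g)$ is a multiple of $(f,g)$. We obtain an exact sequence
$$0\longrightarrow S\eps\oplus T\longrightarrow\Der(F)\xrightarrow{\ \omega/F\ }\fc\longrightarrow0 .$$
The degree count of \cite[Remark 2.9]{V} and \cite{Di} carries over to $\p^N$.

\begin{prop}\label{degree}
If $(4-k)n\le4$, then $D_k$ is free if and only if $T$ is free and $F\in I_\omega$. In particular, in this range a free $D_k$ contains every member which is singular outside $B$.
\end{prop}

\begin{proof}
If $\fc=S$, the sequence splits, and $D_k$ is free exactly when $T$ is. Suppose that $\fc\ne S$ and that $D_k$ is free with exponents $(d_1,\dots,d_N)$. Then $\fc$ is generated by forms of degrees $d_i-n(k-2)-1$. It has height at least two, so at least two of these degrees are positive. Hence $kn-1=\sum d_i\ge2n(k-2)+4$, that is, $(4-k)n\ge5$. The last assertion holds because $\omega$ vanishes at the singular points of the members.
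\end{proof}

The first cases outside this range are $(k,n)=(2,3)$ and $(3,5)$. The conclusion fails in both.

For the first, take $f=xyz$ and $g=(x-y)(y-z)(z-x)$. The simple base points $(0:1:1)$, $(1:0:1)$, $(1:1:0)$ are not collinear, so no member contains a double line. The braid arrangement $\{fg=0\}$ is free with exponents $(2,3)$. However, if $\zeta$ is a primitive cube root of unity, the point $(1:\zeta:\zeta^2)$ is not on the arrangement, and the member through it is singular there.

The second is the first case of the question of Vall\`es, with the hypothesis on the base locus removed.

\begin{prop}\label{quintic}
There is a pencil of reduced plane quintics with three members whose union $D_3$ is free with exponents $(7,7)$, although a fourth member has a node outside $D_3$.
\end{prop}

\begin{proof}
Let $q_1,\dots,q_6$ be general points of a plane, and let $o$ be the intersection of the lines $q_1q_2$ and $q_3q_4$. Let $C_i$ be the conic through the five points $q_j$, $j\neq i$. It already meets one of these two lines twice, so $o\notin C_i$. By generality the lines $oq_5$ and $oq_6$ are distinct, and $oq_j$ is not tangent to $C_i$ at $q_j$. To see the last point when $\{i,j\}=\{5,6\}$, move $q_j$ along $C_i$. In the other cases, move a point $q_l$ with $l\in\{5,6\}\setminus\{i,j\}$; this changes the tangent and fixes the line.

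Let $X$ be the blow-up of the six points. The total transforms of the lines through $o$ form a pencil of reduced curves on $X$, with one simple base point. Its members have six singular points in all. These are nodes $s_1,\dots,s_6$, where $s_j$ is the direction of $oq_j$ at $q_j$. The strict transforms $\widetilde C_i$ contain neither $o$ nor any $s_j$.

The $\widetilde C_i$ are six disjoint $(-1)$-curves, and contracting them to points $p_1,\dots,p_6$ gives a new plane $\p^2$. If $H$ is the class of its lines, the lines of the first plane have class $5H-2\sum\widetilde C_i$. So our pencil becomes a pencil $(f,g)$ of reduced quintics, all double at the $p_i$. Let $D_3=\{F=0\}$ be the union of the members coming from the lines $q_1q_2$, $q_3q_4$ and $oq_5$. It does not contain $s_6$.

\smallskip

We claim that $\fc$ is the ideal of the point $s_6$. Away from the $p_i$, the ideal $I_\omega$ defines the reduced points $o,s_1,\dots,s_6$, and all but $s_6$ lie on $D_3$. At $p_i$, take affine coordinates $x,y$, and write $f=f_{(2)}+f_{(3)}+\cdots$ and $g=g_{(2)}+g_{(3)}+\cdots$ as sums of forms. Put
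$$\Delta=\tfrac12\big(\partial_xf_{(2)}\,\partial_yg_{(2)}-\partial_yf_{(2)}\,\partial_xg_{(2)}\big),\qquad\Gamma=f_{(2)}g_{(3)}-g_{(2)}f_{(3)} .$$
If $\omega=a\,dx+b\,dy$, then up to terms of higher order
$$a=-y\Delta+\cdots,\qquad b=x\Delta+\cdots,\qquad xa+yb=\Gamma+\cdots .$$
In the chart $y=xt$ of $X$ the pencil is defined by the form $x^{-4}\omega$. Its value along $\widetilde C_i$ is $\Gamma(1,t)\,dx+\Delta(1,t)\,dt$, and the other chart is similar. This form has no zero on $\widetilde C_i$, so the binary forms $\Delta$ and $\Gamma$ are coprime. They have degrees $2$ and $5$, so $(\Delta,\Gamma)$ contains all binary sextics. By Nakayama's lemma, $(x,y)^6\subset(a,b)$ in the local ring at $p_i$. Since $F$ has multiplicity six at $p_i$, it belongs to $(a,b)$ there.

Thus $\fc$ defines the reduced point $s_6$. The ideal $I_\omega$ has height two and is generated by the maximal minors of the $3\times2$ matrix $(\eps,\nabla f\wedge\nabla g)$, so it is saturated. Hence $\fc$ is saturated too, and $\fc=(l_1,l_2)$ for two linear forms, as claimed.

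\smallskip

Choose $\theta_1,\theta_2\in\Der_0(F)$, of degree $7$, with $\omega(\theta_i)=l_iF$. If they were dependent, applying $\omega$ to a relation would give $l_2\theta_1=l_1\theta_2$. Then $\theta_1=l_1\theta$ with $\omega(\theta)=F$, which contradicts $\fc\ne S$. So $\det(\eps,\theta_1,\theta_2)$ is a nonzero multiple of $F$ of degree $15$, and Saito's criterion applies.
\end{proof}

\section{Examples}

\begin{itemize}
\item \textbf{Fermat systems}: Take $c=N$ and $f_j=x_j^n-x_0^n$, with $n\ge2$. The base locus is smooth. The components of $\Sigma$ are the spaces $\{x_i=x_j=0\}$, and their images are the hyperplanes of the braid arrangement $\prod_ju_j\prod_{i<j}(u_i-u_j)=0$. If $E$ contains such a hyperplane, the Jacobian ideal of $D$ is $(x_i^{n-1},x_j^{n-1})$ at the generic point of the corresponding component. So if $E$ is not a cone, $D$ is free if and only if $E$ is free and contains the braid arrangement. The other components of $E$ need not be hyperplanes.

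\smallskip

\item \textbf{A pencil of surfaces with a singular base locus}: For $m\ge2$, take
$$f=(x_0^m-x_1^m)(x_2^m-x_3^m),\qquad g=(x_0^m-x_2^m)(x_1^m-x_3^m).$$
The base locus consists of $4m^2$ distinct lines, so it is reduced. The surface $\{fg(f-g)=0\}$ is the reflection arrangement of the group $G(m,m,4)$, which is free with exponents $(m+1,2m+1,3m-3)$ \cite[Section 6.4]{OT}. By Theorem \ref{main}, $T$ is free with generators of degrees $m+1$ and $3m-3$.

Each of these three members is reducible, so its equation lies in a critical prime. By Lemma \ref{crit}, a critical prime contains the equation of only one member. Condition (iii) now shows that a union of $k\ge2$ members is free if and only if it contains these three. Its exponents are then $(m+1,\,3m-3,\,2m(k-2)+1)$.

\smallskip

\item \textbf{The twisted cubic}: The net spanned by $f_1=x_0x_2-x_1^2$, $f_2=x_0x_3-x_1x_2$ and $f_3=x_1x_3-x_2^2$ has a smooth base locus, but these quadrics do not form a regular sequence. The quartic $f_2^2-4f_1f_3$ is the discriminant of binary cubics. It is free with exponents $(1,1,1)$, a basis being given by the action of $\mathfrak{sl}_2$. The smooth conic $u_2^2-4u_1u_3=0$ is not free. So Theorem \ref{main} needs the complete intersection hypothesis.

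\smallskip

\item \textbf{A single member}: The triangle $\{xyz=0\}$ is free. It is a member of the Hesse pencil $(xyz,\,x^3+y^3+z^3)$, which has a smooth base locus and three other singular members. So Theorem \ref{main} needs $E$ to be essential.
\end{itemize}

\end{document}
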